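\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alt}{\mathrm{Alt}}

\title{Conjugacy class sizes and the degrees of primitive characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isaacs, Keller, Meierfrankenfeld and Moret\'o conjectured that the degree of a primitive character $\chi$ of a finite group $G$ divides the size of some conjugacy class. We disprove this: for every $k$ there is a group of odd order with a primitive character whose degree divides no product of $k$ class sizes. We then show that the obstruction lies in treating several primes at once. The $p$-part of $\chi(1)$ divides a class size whenever $G$ is $p$-soluble, and divides a product of two class sizes for every finite group $G$.
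\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and write $g^G$ for the conjugacy class of $g\in G$. Much of the arithmetical theory of the numbers $|g^G|$ concerns the way in which prime divisors are shared out among them. For instance, it was recently shown in \cite{Coprime} that any two non-trivial class sizes of an almost simple group have a common prime divisor, and that in any finite group two classes of coprime sizes generate subgroups with abelian intersection. The question on soluble groups raised there has since been answered by Zhang \cite{Zhang}. Here we are concerned with the complementary problem of which prime powers must occur together in a single class size.

Character degrees are a natural source of such divisors. Casolo and Dolfi \cite{CD2} proved that if a product of two distinct primes divides the degree of an irreducible character, then it divides a class size. Nothing of this kind holds for prime powers, since an extraspecial group of order $p^{2m+1}$ has a character of degree $p^m$ and no class of size greater than $p$. This character is, however, induced from a proper subgroup. An irreducible character which is not so induced is called \emph{primitive}, and in 2006 Isaacs, Keller, Meierfrankenfeld and Moret\'o \cite{IKMM} made the following conjecture.

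\begin{conj}
If $\chi$ is a primitive character of a finite group $G$, then $\chi(1)$ divides $|g^G|$ for some $g\in G$.
\end{conj}

As evidence, they showed that if $G$ is soluble and $p$ is a prime, then the $p$-part $\chi(1)_p$ divides $|g^G|^3$ for some $g$. Guralnick and Mar\'oti \cite{GM} refined this by estimating the number of such $g$. For groups of odd order, Marchi \cite{Marchi} replaced the cube by the first power, and he also verified the full conjecture for some classes of groups. Our first theorem shows that the conjecture is false, and that no bounded number of classes will repair it.

\begin{introthm}\label{A}
For every positive integer $k$ there is a metanilpotent group $G$ of odd order with a primitive character $\chi$ such that $\chi(1)$ does not divide $|g_1^G|\cdots|g_k^G|$ for any $g_1,\dots,g_k\in G$.
\end{introthm}

The elements $g_i$ need not be distinct, so there is also no fixed power of a class size that will do. The groups are obtained by attaching a prime to each hyperplane of an elementary abelian group. Constructions of this general kind are familiar from examples related to Huppert's $\rho$-$\sigma$ problem (compare \cite{CD1}). We attach extraspecial groups which are large enough, and acted on irreducibly, so as to produce a primitive character of large degree.

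Every element of these groups fails at some prime, but the prime depends on the element. This suggests that the conjecture should be read one prime at a time. Our second theorem establishes this form for $p$-soluble groups. It removes the cube from the result of \cite{IKMM} and the restriction to odd order from that of \cite{Marchi}.

\begin{introthm}\label{B}
Let $G$ be a finite $p$-soluble group and $\chi$ a primitive character of $G$. Then $\chi(1)_p$ divides $|g^G|$ for some $g\in G$. If $p$ divides $\chi(1)$, then $g$ can be chosen so that $p\cdot\chi(1)_p$ divides $|g^G|$.
\end{introthm}

The final main result needs no solubility hypothesis. Even in this generality it is stronger than the divisibility obtained for soluble groups in \cite{IKMM}.

\begin{introthm}\label{C}
Let $G$ be a finite group, $p$ a prime and $\chi$ a primitive character of $G$. Then there are $g,h\in G$ such that $\chi(1)_p$ divides $|g^G|\,|h^G|$.
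\end{introthm}

We have not been able to decide whether a single class suffices in Theorem~\ref{C}.

The proof of Theorem~\ref{A} is elementary. For the other two theorems we split $\chi(1)$ along a chief series, in the spirit of Ferguson and Turull \cite{FT}, and compare each piece with the contribution of the same chief factor to the class size of a random element. The use of average fixed spaces in this problem goes back to \cite{IKMM} and \cite{GM}. Theorem~\ref{C} depends on the classification of finite simple groups, while Theorem~\ref{B} for soluble groups does not. In Section~\ref{sec:cons} we deduce that $\chi(1)$ never exceeds the largest class size, and we estimate how many classes are needed to account for all of $\chi(1)$ in a soluble group.

\section{Preliminaries}

Throughout, groups are finite and characters are complex. For a positive integer $n$ we write $n_p=p^{v_p(n)}$ for its $p$-part. The \emph{mean} of a function on a group is its arithmetic mean over all elements.

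We begin with a standard fact on class sizes.

\begin{lemma}\label{series}
Let $1=G_0\le G_1\le\dots\le G_n=G$ be normal subgroups of $G$, and put $V_i=G_i/G_{i-1}$. Then $\prod_{i=1}^n|V_i:C_{V_i}(g)|$ divides $|g^G|$ for every $g\in G$.
\end{lemma}

\begin{proof}
If $N$ is normal in $G$, then $|N:C_N(g)|\,|(gN)^{G/N}|$ divides $|g^G|$; see \cite[Lemma 2.1]{Coprime}. Take $N=G_1$ and use induction on $n$.
\end{proof}

The next lemma provides a matching factorisation of a primitive degree.

\begin{lemma}\label{factor}
Let $\chi$ be a primitive character of $G$, and let $V_1,\dots,V_n$ be the factors of a chief series of $G$. Then $\chi(1)=d_1\cdots d_n$ for positive integers $d_i$ with the following properties.
\begin{enumerate}[i)]
\item $d_i$ divides $|V_i|$, and $d_i^2\le |V_i|$.
\item If $V_i$ is abelian and $d_i>1$, then $d_i^2=|V_i|$ and $V_i$ is not central.
\end{enumerate}
\end{lemma}

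\begin{proof}
Let $V_i=G_i/G_{i-1}$. By the Clifford correspondence, the restriction of $\chi$ to $G_i$ is a multiple of a single $\theta_i\in\Irr(G_i)$, which is therefore $G$-invariant. Hence $\theta_i$ restricts to $d_i\theta_{i-1}$ on $G_{i-1}$ for some integer $d_i$, and $\chi(1)=d_1\cdots d_n$. Part i) follows from \cite[Corollary 11.29 and Lemma 2.29]{Isaacs}.

Suppose that $V_i$ is abelian. By the going down theorem \cite[Theorem 6.18]{Isaacs}, the restriction of $\theta_i$ to $G_{i-1}$ is irreducible, or is $|V_i|^{1/2}$ times an irreducible character, or is a sum of $|V_i|$ distinct irreducible characters. The last case does not arise here. Finally, a central chief factor has prime order, which is not a square.
\end{proof}

We use the following case of \cite[Theorem 1.1]{GM}. For soluble groups it is due to Neumann and Vaughan-Lee \cite{NV}.

\begin{thm}\label{avg}
If $V$ is a non-trivial irreducible $\F_pG$-module, then the mean of $\dim C_V(g)$ on $G$ is at most $\frac12\dim V$.
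\end{thm}

Given $\chi$ and a chief series as in Lemma~\ref{factor}, let $I_p$ be the set of those $i$ for which $V_i$ is a $p$-group and $d_i>1$. We define
\[
a_p=\sum_{i\in I_p}v_p(d_i)=\frac12\sum_{i\in I_p}\dim V_i
\qquad\text{and}\qquad
f_p(g)=\sum_{i\in I_p}v_p\bigl(|V_i:C_{V_i}(g)|\bigr).
\]

\begin{lemma}\label{fp}
We have $0\le f_p(g)\le 2a_p$ and $f_p(g)\le v_p(|g^G|)$ for all $g\in G$. The mean of $f_p$ is at least $a_p$. If $G$ is $p$-soluble, then $a_p=v_p(\chi(1))$.
\end{lemma}

\begin{proof}
The first inequalities are clear, and the next follows from Lemma~\ref{series}. For $i\in I_p$ the factor $V_i$ is a non-trivial irreducible $\F_pG$-module by Lemma~\ref{factor}, so Theorem~\ref{avg} gives the bound on the mean. If $G$ is $p$-soluble, then each $V_i$ is a $p$-group or a $p'$-group, and $d_i$ is prime to $p$ in the second case.
\end{proof}

The remaining three lemmas deal with non-abelian chief factors. The first is well known, and we indicate a proof.

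\begin{lemma}\label{defect}
If $T$ is a non-abelian simple group and $p$ is a prime, then $p$ does not divide $|C_T(t)|$ for some $t\in T$.
\end{lemma}

\begin{proof}
Suppose first that some $\theta\in\Irr(T)$ has $\theta(1)_p=|T|_p$. Summing over class representatives $t$ gives
\[
\sum_t \frac{|t^T|\,\theta(t^{-1})}{\theta(1)}\,\theta(t)=\frac{|T|}{\theta(1)}.
\]
The fractions on the left are algebraic integers, and the right side is prime to $p$. Hence some $\theta(t)$ lies outside a fixed prime ideal over $p$. As $|t^T|\theta(t)/\theta(1)$ is an algebraic integer, $|T|_p$ divides $|t^T|$.

By \cite[Corollary 2]{GO}, such a character $\theta$ exists unless $p\le3$ and $T$ is an alternating group or one of $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$ and $B$. These sporadic groups have self-centralising cyclic subgroups of orders $11$, $11$, $23$, $7$, $11$, $13$, $29$, $23$, $23$ and $47$ respectively \cite{Atlas}. In $\Alt(n)$ with $n$ odd, cycles of lengths $n$ and $n-2$ have centralisers of orders $n$ and $n-2$. With $n$ even, elements of cycle types $(n-1,1)$ and $(n-2,2)$ have centralisers of orders $n-1$ and $n-2$. In both cases the two orders are coprime, so one of them is prime to $p$.
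\end{proof}

\begin{lemma}\label{two}
A non-abelian simple group $T$ has at most $\frac12|T|_2$ conjugacy classes of $2$-elements, counting the identity.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $T$, so that $|P|\ge4$, and put $Z=Z(P)$. Let $c$ be the number of $T$-classes meeting $P$, and $k(P)$ the number of classes of $P$. By Burnside's fusion lemma, elements of $Z$ which are conjugate in $T$ are conjugate in $N_T(P)$.

Suppose that $P$ is abelian. By transfer \cite[Theorem 5.18]{FGT} we have $P\cap Z(N_T(P))=T'\cap P\cap Z(N_T(P))=1$. As $N_T(P)/C_T(P)$ has odd order, each of its orbits on $P\setminus\{1\}$ has length at least $3$. Thus $c\le 1+(|P|-1)/3\le|P|/2$.

If $|P'|\ge4$, then counting linear and non-linear characters of $P$ gives
\[
c\le k(P)\le |P:P'|+\tfrac14\bigl(|P|-|P:P'|\bigr)\le\tfrac7{16}|P|.
\]

It remains to consider $P'=\langle z\rangle$ of order $2$. The non-central classes of $P$ are then the sets $\{u,uz\}$ with $u\notin Z$, so $k(P)=(|P|+|Z|)/2$. By Glauberman's $Z^*$-theorem \cite{Glauberman}, $z$ is conjugate in $T$ to some $t\in P$ with $t\ne z$. Since $N_T(P)$ centralises $z$, we have $t\notin Z$. As $P$ is a Sylow $2$-subgroup of $C_T(z)$, there is $x\in T$ with $t^x=z$ and $C_P(t)^x\le P$. Then $Z^x\le P$, and $z\notin Z^x$ because $t\notin Z$. In particular $Z^x\ne Z$, so at least $|Z|/2$ elements $w\in Z$ satisfy $w^x\notin Z$.

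The corresponding elements $w^x$ lie in distinct classes of $P$, again because $z\notin Z^x$. We have therefore found at least $|Z|/2$ disjoint pairs of $P$-classes, namely $\{w\}$ and $(w^x)^P$, each of which is fused in $T$. Hence $c\le k(P)-|Z|/2=|P|/2$.
\end{proof}

\begin{lemma}\label{socle}
Suppose that $N=T_1\times\dots\times T_k$ is a normal subgroup of $G$, where each $T_j$ is a non-abelian simple group of order divisible by $p$. Then the mean of $v_p(|N:C_N(g)|)$ on $G$ is at least $k/(p-1)$.
\end{lemma}

\begin{proof}
The group $G$ permutes the $T_j$. Define
\[
e_j(g)=\begin{cases} v_p(|T_j:C_{T_j}(g)|)&\text{if $g$ normalises $T_j$,}\\[2pt]
\frac12v_p(|T_j|)&\text{otherwise.}\end{cases}
\]
Suppose that $g$ permutes $l\ge2$ of the factors in a cycle, and let $T$ be one of them. The centraliser of $g$ in their product embeds in $T$, so its index has valuation at least $(l-1)v_p(|T|)\ge \frac l2v_p(|T|)$. Therefore $v_p(|N:C_N(g)|)\ge\sum_j e_j(g)$, and it is enough to show that each $e_j$ has mean at least $1/(p-1)$.

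Put $T=T_j$ and $A=N_G(T)$. Since $p$ divides $|T|$ and $4$ divides $|T|$, we have $e_j\ge1/(p-1)$ outside $A$. So we need only bound the mean on $A$.

Let $p$ be odd, and let $P$ be a Sylow $p$-subgroup of $T$. If $g\in A$ and $e_j(g)=0$, then $g$ centralises a conjugate of $P$. There are at most $|A:N_A(P)|\,|C_A(P)|$ such elements. By Burnside's normal $p$-complement theorem $N_T(P)\neq C_T(P)$, so this number is at most $|A|/2$. The mean of $e_j$ on $A$ is thus at least $1/2\ge1/(p-1)$.

Now let $p=2$. For $g\in A$, the number of $2$-elements in $C_T(g)$ is at least $|C_T(g)|_2$. The mean of this number on $A$ is the number of $A$-orbits on the $2$-elements of $T$, which is at most $\frac12|T|_2$ by Lemma~\ref{two}. By concavity of the logarithm, the mean of $v_2(|C_T(g)|)$ on $A$ is at most $v_2(|T|)-1$. Hence the mean of $e_j$ on $A$ is at least $1$.
\end{proof}

\section{Proof of the main results}

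We first construct the counterexamples, and then prove Theorems~\ref{B} and~\ref{C}.

\begin{thmA}
For every positive integer $k$ there is a metanilpotent group $G$ of odd order with a primitive character $\chi$ such that $\chi(1)$ does not divide $|g_1^G|\cdots|g_k^G|$ for any $g_1,\dots,g_k\in G$.
\end{thmA}

\begin{proof}
Choose a prime $r=2m+1$ with $m>k$. Let $p$ be an odd prime which is a primitive root modulo $r$; by Dirichlet's theorem there are infinitely many of these.

We start by defining an extraspecial $p$-group with an automorphism of order $r$. Let $F=\F_{p^{2m}}$, and let $\zeta\in F^\times$ have order $r$, so that $F=\F_p(\zeta)$. Write $\bar u=u^{p^m}$ for $u\in F$. Since $p^m\equiv-1\pmod r$, we have $\bar\zeta=\zeta^{-1}$. Choose $\delta\in F^\times$ with $\bar\delta=-\delta$. Then
\[
\beta(u,v)=\Tr_{F/\F_p}(\delta u\bar v)
\]
is a non-degenerate alternating form on $F$ satisfying $\beta(\zeta u,\zeta v)=\beta(u,v)$. With the multiplication
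\[
(u,a)(v,b)=(u+v,\ a+b+\beta(u,v)),
\]
the set $F\times\F_p$ becomes an extraspecial group $E(p)$ of order $p^{2m+1}$. The map $\sigma\colon(u,a)\mapsto(\zeta u,a)$ is an automorphism of order $r$. It centralises $Z(E(p))$ and acts irreducibly on $E(p)/Z(E(p))$.

Let $Q$ be elementary abelian of order $r^{k+1}$. To the maximal subgroups $H$ of $Q$ assign pairwise distinct primes $p_H$ as above. Let $Q$ act on $E_H=E(p_H)$ through an isomorphism $Q/H\to\langle\sigma\rangle$, and put
\[
N=\prod_H E_H,\qquad G=N\rtimes Q.
\]
Then $G$ is metanilpotent of odd order, and $E_H$ is its normal Sylow $p_H$-subgroup.

Each $E_H$ has a faithful irreducible character of degree $p_H^m$. This character is determined by its restriction to $Z(E_H)$, so it is $Q$-invariant. The product of these characters is a $G$-invariant irreducible character of $N$. As $|N|$ and $|Q|$ are coprime, it extends to some $\chi\in\Irr(G)$ by \cite[Corollary 6.28]{Isaacs}. We have
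\[
\chi(1)=\prod_H p_H^{\,m}.
\]

We claim that $\chi$ is primitive. Otherwise it is induced from a maximal subgroup $M$, and $|G:M|$ divides $\chi(1)$. Since $G$ is soluble, $|G:M|$ is a prime power, so it divides $p^m$ for some $p=p_H$. Put $E=E_H$, so that $G=EM$. Now $Z(E)=\Phi(E)\le\Phi(G)\le M$. Hence $M\cap E$ contains $E'$, is normalised by both $E$ and $M$, and is therefore normal in $G$. As $E/Z(E)$ is a chief factor, $M\cap E=Z(E)$. This gives $|G:M|=p^{2m}$, a contradiction.

Finally, let $g_1,\dots,g_k\in G$. Their images in $G/N\cong Q$ generate a proper subgroup, so they all lie in some maximal subgroup $H$. Put $p=p_H$ and $E=E_H$. Then $g_i\in NH\le EC_G(E)$, so $g_i$ acts on $E$ as an inner automorphism. Since $E$ is a normal Sylow $p$-subgroup,
\[
|g_i^G|_p=|E:C_E(g_i)|\le|E'|=p .
\]
The $p$-part of $|g_1^G|\cdots|g_k^G|$ is therefore at most $p^k$, whereas $\chi(1)_p=p^m>p^k$.
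\end{proof}

\begin{example}
Take $k=1$ and $r=5$. Then $Q$ has six maximal subgroups, and we may use the primes $3$, $7$, $13$, $17$, $23$ and $37$. If $n$ denotes their product, we obtain a group of order $25n^5$ with a primitive character of degree $n^2$ and no class size divisible by $n^2$.
\end{example}

\begin{thmB}
Let $G$ be a finite $p$-soluble group and $\chi$ a primitive character of $G$. Then $\chi(1)_p$ divides $|g^G|$ for some $g\in G$. If $p$ divides $\chi(1)$, then $g$ can be chosen so that $p\cdot\chi(1)_p$ divides $|g^G|$.
\end{thmB}

\begin{proof}
We may assume that $p$ divides $\chi(1)$. By Lemma~\ref{fp}, the mean of $f_p$ is at least $a_p=v_p(\chi(1))>0$. Since $f_p(1)=0$, there is $g\in G$ with $f_p(g)>a_p$. Then $v_p(|g^G|)\ge f_p(g)\ge a_p+1$.
\end{proof}

The next example shows that the factor $p$ in Theorem~\ref{B} cannot be replaced by $p^2$.

\begin{example}
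Let $r=3$, let $p\equiv2\pmod3$ be an odd prime, and put $G=E(p)\rtimes\langle\sigma\rangle$. The argument used for Theorem~\ref{A} shows that $G$ has a primitive character of degree $p$. As $|G:Z(G)|_p=p^2$, no class size is divisible by $p^3$.
\end{example}

\begin{thmC}
Let $G$ be a finite group, $p$ a prime and $\chi$ a primitive character of $G$. Then there are $g,h\in G$ such that $\chi(1)_p$ divides $|g^G|\,|h^G|$.
\end{thmC}

\begin{proof}
Let $R$ be the largest normal $p$-soluble subgroup of $G$. By Theorem~\ref{B} we may assume that $R<G$. Let $N=M/R$ be the socle of $G/R$. Then $N=T_1\times\dots\times T_k$, where each $T_j$ is non-abelian simple of order divisible by $p$, and $C_{G/R}(N)=1$. Let $K$ be the kernel of the action of $G$ on $\{T_1,\dots,T_k\}$. The group $K/M$ embeds in $\prod_j\Out(T_j)$, so it is soluble by the Schreier property of finite simple groups.

Apply Lemma~\ref{factor} to a chief series through $R$, $M$ and $K$. A non-abelian factor of order divisible by $p$ lies either between $R$ and $M$, or above $K$. Since $|G:K|$ divides $k!$ and $v_p(k!)\le k/(p-1)$, it follows that
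\begin{equation}\label{upper}
v_p(\chi(1))\le a_p+v_p(|N|)+\frac{k}{p-1}.
\end{equation}

By Lemma~\ref{defect}, there are $t_j\in T_j$ with $|C_{T_j}(t_j)|$ prime to $p$. Choose $h\in M$ with $hR=t_1\cdots t_k$. Then $|C_N(h)|$ is prime to $p$, and Lemma~\ref{series} gives
\begin{equation}\label{h}
v_p(|h^G|)\ge v_p(|N|).
\end{equation}

Now delete from the chief series the terms lying strictly between $R$ and $M$. The factors of the resulting series include $N$ and every $V_i$ with $i\in I_p$. Lemma~\ref{series} shows that
\[
v_p(|g^G|)\ge f_p(g)+v_p(|N:C_N(g)|)\qquad\text{for all }g\in G.
\]
By Lemma~\ref{fp}, and Lemma~\ref{socle} applied to $G/R$, the right side has mean at least $a_p+k/(p-1)$. So there is $g\in G$ with $v_p(|g^G|)\ge a_p+k/(p-1)$. Together with \eqref{upper} and \eqref{h}, this proves the theorem.
\end{proof}

\section{Some consequences}\label{sec:cons}

We finish with three statements about the whole of $\chi(1)$, all of which the conjecture would have implied in some form. The first is obtained by applying Theorems~\ref{B} and~\ref{C} to each prime in turn.

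\begin{corollary}
Let $\chi$ be a primitive character of a finite group $G$, and let $L$ be the least common multiple of the class sizes of $G$. Then $\chi(1)$ divides $L^2$. If $G$ is soluble, then $\chi(1)$ divides $L$. \qed
\end{corollary}

The conjecture also becomes true if divisibility is replaced by inequality.

\begin{corollary}
If $\chi$ is a primitive character of a finite group $G$, then
\[
\chi(1)\le\Bigl(\prod_{g\in G}|g^G|\Bigr)^{1/|G|}.
\]
In particular, $\chi(1)$ is at most the largest class size of $G$.
\end{corollary}

\begin{proof}
By Lemma~\ref{factor}, $\chi(1)^2$ is at most the product of the orders of the non-central factors in a chief series. Guralnick and Mar\'oti \cite[Section 1]{GM} show that this product is at most $\bigl(\prod_{g\in G}|g^G|\bigr)^{2/|G|}$.
\end{proof}

Lastly, although Theorem~\ref{A} rules out a bounded number of classes, the number required in a soluble group grows slowly.

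\begin{corollary}\label{log}
Let $G$ be a finite soluble group, and let $\chi$ be a non-linear primitive character whose degree has exactly $\omega$ distinct prime divisors. Then $\chi(1)$ divides a product of at most $2+2\log_{3/2}\omega$ class sizes of $G$.
\end{corollary}

\begin{proof}
For a prime $p$ dividing $\chi(1)$, call $g\in G$ \emph{$p$-good} if $f_p(g)\ge a_p/2$. In that case $\chi(1)_p$ divides $|g^G|^2$. If $\rho$ is the proportion of $p$-good elements, then Lemma~\ref{fp} gives $a_p\le2a_p\rho+(1-\rho)a_p/2$, so $\rho\ge1/3$.

Consequently, given any set of prime divisors of $\chi(1)$, some element is $p$-good for at least a third of them. Choose $g_1,g_2,\dots$ successively, each being good for at least a third of the primes not yet covered. After $j=1+\lfloor\log_{3/2}\omega\rfloor$ steps no prime remains, and $\chi(1)$ divides $\prod_{i=1}^j|g_i^G|^2$.
\end{proof}

\begin{remark}
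In the proof of Theorem~\ref{A} we may take $2k+1<r<4k+2$, by Bertrand's postulate. Then $\omega=(r^{k+1}-1)/(r-1)$ lies between $(2k+1)^k$ and $(4k+2)^{k+1}$. These groups therefore require at least $(1-o(1))\log\omega/\log\log\omega$ classes, and Corollary~\ref{log} is best possible up to a factor of order $\log\log\omega$.
\end{remark}

\end{document}
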